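\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bin}{\{0,1\}}
\newcommand{\Lt}{\mathrm{L}_3}
\newcommand{\PAR}{\textsc{Parity}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\smallheadline}[1]{\medskip\noindent\textbf{#1.}}

\title{A Sharp Duality for Depth-Three Formulas\\ and the Exact Size of Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirahara's duality theorem determines the depth-3 formula size $\Lt(f)$ of an $n$-variable function, up to a factor of $1+n\ln 2$, from the inverse $\Lambda(f)$ of its one-sided correlation per size with CNF formulas. We find out how much this duality really loses.
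\begin{enumerate}
\item The factor can be replaced by $\ln R+2\ln\ln R+O(1)$, where $R=3+2^n/(n\Lambda(f))$.
\item The new bound is optimal up to a constant factor for every order of magnitude of $\Lambda(f)$ between $n$ and $2^n/n$. Its leading constant cannot be lowered either: the maximum of $\Lt(f)/\Lambda(f)$ is $(\ln 2-o(1))\,n$.
\item For the parity function nothing is lost, and we compute both sides exactly for every $n$. If $n=k^2+e$ with $0\le e\le 2k$, then a smallest depth-3 formula for parity has exactly $4^{k-1}(e+\max\{k,e\})$ clauses. This answers a question of Hirahara, and shows that the quadratic simulation of depth-3 circuits by depth-3 formulas is optimal up to a constant factor.
\end{enumerate}
\end{abstract}

\section{Introduction}

This paper is about the accuracy of a linear programming bound on the size of depth-3 formulas. We begin by recalling the bound.

\subsection{Depth-3 Formulas and Approximation by Depth-2}

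A depth-3 formula is an OR of CNF formulas, and its size is its total number of clauses. Let $\Lt(f)$ be the least size of such a formula for a nonconstant function $f\colon\bin^n\to\bin$. Every CNF $\phi$ in the formula satisfies $\phi\le f$, so it approximates $f$ with one-sided error. Hirahara \cite{Hir17} measured the quality of such approximations by the \emph{correlation per size}
\[
 D(f):=\min_{\mu}\ \max_{\phi\le f}\ \frac{\Pr_{x\sim\mu}[\phi(x)=1]}{|\phi|},
\]
where $\mu$ ranges over distributions on $f^{-1}(1)$ and $\phi$ over CNF formulas. We write $\Lambda(f):=1/D(f)$.

\begin{theorem*}[Duality \cite{Hir17}]
$\Lambda(f)\le \Lt(f)\le(1+n\ln 2)\,\Lambda(f)$.
\end{theorem*}

The factor $1+n\ln2$ is the general bound of Lov\'asz \cite{Lov75} and Chv\'atal \cite{Chv79} on the integrality gap of set cover, for a universe of size $2^n$. It uses nothing about CNF formulas. Since unions of CNF formulas can often be merged and compressed, the true loss could be much smaller. To our knowledge, neither a better order of magnitude nor a matching example was known.

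\subsection{A Sharp Duality Theorem}

Our first result refines the upper bound.

\begin{theorem}\label{thm:upper}
For every nonconstant $f\colon\bin^n\to\bin$, with $R:=3+2^n/(n\Lambda(f))$,
\[
 \Lambda(f)\le\Lt(f)\le\bigl(\ln R+2\ln\ln R+O(1)\bigr)\,\Lambda(f).
\]
\end{theorem}

The factor is at most $n\ln2-\ln(\Lambda(f)/n)+O(1)$, so it improves on $1+n\ln 2$ once $\Lambda(f)$ exceeds a constant multiple of $n$. It is $O(1)$ whenever $\Lt(f)=\Omega(2^n/n)$, which holds for almost all functions. The usual analysis of the greedy algorithm would give $2\ln n$ in place of $2\ln\ln R$. We remove this term by a construction of small formulas for sparse sets.

Our second result shows that Theorem~\ref{thm:upper} is optimal in two senses.

\begin{theorem}\label{thm:lower}\
\begin{enumerate}
\item For all large $n$ and every $\lambda$ with $n\le\lambda\le2^n/n$, there is a function $f\colon\bin^n\to\bin$ with
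\[
 \Lambda(f)=O(\lambda)\qquad\text{and}\qquad \Lt(f)=\Omega\Bigl(\lambda\ln\Bigl(3+\frac{2^n}{n\lambda}\Bigr)\Bigr).
\]
\item The maximum of $\Lt(f)/\Lambda(f)$ over all nonconstant $f\colon\bin^n\to\bin$ is $(\ln2-o(1))\,n$.
\end{enumerate}
\end{theorem}

The hidden constants are absolute. By Theorem~\ref{thm:upper}, the function in the first item has $\Lambda(f)=\Theta(\lambda)$. The second item determines the worst-case loss asymptotically, and implies that the coefficient of $\ln R$ in Theorem~\ref{thm:upper} cannot be reduced.

\smallheadline{Related Work on Fractional Covers}
Karchmer, Kushilevitz and Nisan \cite{KKN95} studied the same relaxation for covers by rectangles. There the standard example of a large gap is the non-equality function, and our examples start from it. The construction for the second item is also related to the use of CNF formulas as space-efficient membership filters \cite{WRMMW14}. Throughout, we use Lupanov's observation \cite{Lup65} that on a Hamming sphere of radius one, a single clause expresses an arbitrary function.

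\subsection{The Exact Depth-3 Formula Size of Parity}

The principal explicit lower bound obtained from the duality concerns the parity function. Combining the satisfiability coding lemma of Paturi, Pudl\'ak and Zane \cite{PPZ99} with Schuler's width reduction \cite{Sch05}, Hirahara proved
\[
 4^{\sqrt n}/32\le\Lambda(\PAR_n)\le\Lt(\PAR_n)\le O(\sqrt n\,4^{\sqrt n}),
\]
and asked for a bound that is tight up to a constant factor. Rossman \cite{Ros19} proved the lower bound $4^{\sqrt n-1}$ for formulas that are invariant under negating any even number of variables. Asymptotically larger depth-3 lower bounds have recently been obtained for a different explicit function \cite{OAI26}, but they do not apply to parity.

We show that the duality is an equality for parity, and find the common value.

\begin{theorem}\label{thm:parity}
Let $n\ge1$, $k:=\floor{\sqrt n}$ and $e:=n-k^2$. Then
\[
 \Lt(\PAR_n)=\Lambda(\PAR_n)=4^{k-1}\bigl(e+\max\{k,e\}\bigr)=\Theta(\sqrt n\,4^{\sqrt n}).
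\]
\end{theorem}

Thus the usual formula, which guesses the parities of $\floor{\sqrt n}$ blocks, is exactly optimal for every $n$. The lower bound follows from an inequality between size and sensitivity that holds for every CNF formula (Theorem~\ref{thm:sens}). Its proof runs the coding argument with unit propagation and charges each clause separately, so that no width reduction is needed.

The same proof has two further consequences. Every depth-3 formula for parity has at least $n4^{\sqrt n-1}$ literals, which is exact when $n$ is a square (Corollary~\ref{cor:leaves}). For depth-3 parity formulas, this is the leaf size bound asked for in \cite{Ros19}, and it needs no invariance. Also, for $a\le\sqrt n$ we find the exact size of a smallest CNF that accepts $2^{n-a}$ odd inputs and no even input (Corollary~\ref{cor:approx}). Here the previous bounds were $2^{n/(a+1)-3}$ and $a2^{\ceil{n/a}-1}$ \cite{Hir17}; see also \cite{BT15,EKMS22}.

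\subsection{Depth-3 Circuits vs.\ Formulas}

Duplicating shared gates turns a depth-3 circuit with $s$ gates into a depth-3 formula with $O(s^2)$ gates. Parity has depth-3 circuit size $s=\Theta(n^{1/4}2^{\sqrt n})$ \cite{PPZ99}, so the lower bound of \cite{Hir17} shows that $\Omega(s^2/\log s)$ gates can be necessary. Theorem~\ref{thm:parity} removes the logarithm.

\begin{corollary}
If $s$ is the depth-3 circuit size of $\PAR_n$, then its depth-3 formula size is $\Theta(s^2)$.
\end{corollary}

\subsection{Preliminaries and Notations}

We write $\log$ for the logarithm to base 2, $|y|$ for the Hamming weight of a string $y$, and $e_i$ for the $i$th unit vector. Sets are identified with their characteristic functions. A clause is the constant 1 or a possibly empty OR of literals on distinct variables. Every CNF has at least one clause. For a fixed string $w_0$, the condition $[w\ne w_0]$ is a clause in the variables $w$. A formula of size $s$ can be written as a list of $s$ clauses, each with one bit that says whether it starts a new CNF.

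We use the universal bound $\Lt(f)=O(2^n/n)$ for all $f\colon\bin^n\to\bin$ \cite{Lup65,Hir17}. Upper bounds on $\Lambda$ will come from the easy direction of the duality, in the following form.

\begin{fact}\label{fact:weak}
Let $\Phi_j\le f$ be depth-3 formulas with weights $\lambda_j\ge0$. If $\sum_j\lambda_j\Phi_j(x)\ge1$ for all $x\in f^{-1}(1)$, then $\Lambda(f)\le\sum_j\lambda_j|\Phi_j|$.
\end{fact}
\begin{proof}
Let $\mu$ attain the minimum in $D(f)$. A union bound over the CNFs of $\Phi_j$ gives $\mu(\Phi_j)\le D(f)|\Phi_j|$. Hence $1\le\sum_j\lambda_j\mu(\Phi_j)\le D(f)\sum_j\lambda_j|\Phi_j|$.
\end{proof}

\subsection{Organization}

Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. The two items of Theorem~\ref{thm:lower} are proved in Sections~\ref{sec:range} and~\ref{sec:constant}. Section~\ref{sec:parity}, which can be read independently, treats parity. Section~\ref{sec:conclusions} lists what remains open.

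\section{Proof of the Refined Duality}\label{sec:upper}

We cover $f^{-1}(1)$ greedily. When few points remain, it is cheaper to ignore $f$ and to list the remaining points. The next lemma bounds the cost of doing so.

\begin{lemma}\label{lem:sparse}
There is a constant $c$ such that every nonempty $S\subseteq\bin^n$ has a nonempty subset $S'$ with
\[
 \Lt(S')\le\frac cn\,\log^2\Bigl(\frac{2^{n+2}}{|S|}\Bigr)\cdot|S'|.
\]
\end{lemma}
\begin{proof}
Put $u:=\ceil{\log(2^n/|S|)}+1$. Then $|S|\ge2^{n-u}$ and $1\le u\le\log(2^{n+2}/|S|)$, so we need size $O(u^2|S'|/n)$. A single point costs $n$ clauses, which is enough if $u>n/10$ or $n$ is bounded. So assume that $u\le n/10$ and that $n$ is large.

\smallheadline{Projection}
Start with $P:=S$. An \emph{$i$-edge} is an unordered pair of points of $P$ that differ only in coordinate $i$. As long as some coordinate $i$ has fewer than $|P|/(4u)$ edges, delete it, replacing $P$ by its projection. A deletion multiplies $|P|$ by more than $1-1/(4u)\ge3/4$, and so it multiplies the density of $P$ by more than $3/2$. The initial density is at least $2^{-u}$. Hence the number $m$ of deletions is less than $2u$.

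At the end, $|P|\ge(1-1/(4u))^{2u}|S|\ge|S|/2$, and every remaining coordinate has at least $|P|/(4u)$ edges. For each $p\in P$, fix $\sigma(p)\in\bin^m$ with $(p,\sigma(p))\in S$.

\smallheadline{Spheres}
Let $d$ be a power of two with $n/8<d\le n/4$. Write the points of $P$ as $(y,w)$ with $y\in\bin^d$ and $w\in\bin^k$, where $k=n-m-d$. Note that $k-u\ge0.45n$. Index the coordinates of $y$ by $\mathbb F_2^{\log d}$, and for $h\in\mathbb F_2^{\log d}$ let
\[
 A_h:=\Bigl\{y:\sum_{i:\,y_i=1}i=h\Bigr\}.
\]
Then $|A_h|=2^d/d$, and every $y$ has exactly one neighbor in each $A_h$.

Let $N_h$ be the number of points $(a,w)\in P$ with $a\in A_h$. Let $P_h$ be the set of points of $P$ obtained from one of these by flipping a bit of $a$. For uniformly random $h$ we have $\E N_h=|P|/d$. Since $\sum_h|P_h|$ counts every edge in a $y$-coordinate twice, we also have $\E|P_h|\ge|P|/(2u)$. So we can fix $h$ with $|P_h|-dN_h/(4u)\ge|P|/(4u)$. In particular,
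\begin{equation}\label{eq:centers}
 N_h\le4u|P_h|/d\qquad\text{and}\qquad|S|\le8u|P_h|.
\end{equation}
We take $S':=\{(p,\sigma(p)):p\in P_h\}$.

\smallheadline{The formula}
For $a\in A_h$ put $W_a:=\{w:(a,w)\in P\}$. We define a CNF $\phi_a(y,w,\xi)$, where $\xi$ denotes the $m$ deleted coordinates. It has three kinds of clauses.
\begin{enumerate}
\item At most $d^2$ clauses say that $y$ is at distance exactly one from $a$. Given this, any condition on $y$ is equivalent to an OR of some of the literals $[y_i\ne a_i]$.
\item At most $2^{k-u}+u|W_a|$ clauses say that $w\in W_a$. Call a string \emph{live} if it is a prefix of a member of $W_a$. We forbid as a prefix of $w$ every non-live string of length $k-u$, and every longer non-live string that extends a live string by one bit. There are at most $|W_a|$ strings of the second type of each length.
\item For each $w_0\in W_a$ there are $2m+1$ clauses. One is $[w\ne w_0]\vee[(y,w_0)\in P]$. The others, for $j\le m$ and $b\in\bin$, are
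\[
 [w\ne w_0]\vee[\xi_j\ne b]\vee[(y,w_0)\in P\text{ and }\sigma(y,w_0)_j=b].
\]
The conditions on $y$ are written as in the first item.
\end{enumerate}
The OR of the $\phi_a$ accepts exactly $S'$. We have $d^2\le2^{k-u}$ and $u+2m+1\le5u$. By \eqref{eq:centers}, the size is therefore at most
\[
 \frac{2^d}{d}\cdot2\cdot2^{k-u}+5uN_h\le\frac{2|S|}{d}+\frac{20u^2|S'|}{d}\le\frac{36u^2|S'|}{d}\le\frac{288u^2|S'|}{n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The first inequality is a case of Fact~\ref{fact:weak}. For the second, write $\Lambda=\Lambda(f)$, and suppose that a set $S\subseteq f^{-1}(1)$ of $M$ points is still uncovered. Apply the definition of $D(f)$ to the uniform distribution on $S$. This gives a CNF $\phi\le f$ that uses at most $\Lambda/M$ clauses per point of $S$ that it accepts. Lemma~\ref{lem:sparse} offers another formula. We add the better of the two, and pay at most
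\[
 p(M):=\min\Bigl\{\frac\Lambda M,\ \frac cn\log^2\frac{2^{n+2}}M\Bigr\}
\]
per newly covered point. The function $p$ is decreasing on $(0,2^n]$. Hence, for every $T\ge1$, splitting the integral at $2^n/T$ gives
\[
 \Lt(f)\le\sum_{M=1}^{2^n}p(M)\le\int_0^{2^n}p(M)\,dM\le\Lambda\ln T+O\Bigl(\frac{2^n\log^2(4T)}{nT}\Bigr).
\]
Take $T:=R\ln^2R$. Since $2^n/n\le R\Lambda$, the last term is $O(\Lambda)$.
\end{proof}

\section{Tightness at Every Scale}\label{sec:range}

Consider the function that tests whether $x$ differs from a codeword $a(z)$ stored in a table. A fractional cover needs to look up only one random bit of each entry. An exact formula must contain the whole table. To make this a total function of low fractional cost, we use a code whose non-members are cheap to recognize.

\begin{fact}[Gallager \cite{Gal63}]\label{fact:ldpc}
There are constants $\delta>0$ and $u_0\ge1$ such that for every $u\ge u_0$ there is a linear code $W\subseteq\bin^u$ of dimension and minimum distance at least $\delta u$, defined by at most $u$ parity checks on $O(1)$ coordinates each.
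\end{fact}

Divisibility conditions on $u$ are removed by appending zero coordinates. The complement of $W$ is an OR of violated checks, so it has a depth-3 formula of size $O(u)$.

\begin{lemma}\label{lem:neq}
Let $u_0\le u<n$. Let $Z\neq\emptyset$ and $Y$ be disjoint subsets of $\bin^{n-u}$ such that $\Lt(A\cup Y)\le s$ for all $A\subseteq Z$. Then some $f\colon\bin^n\to\bin$ has $\Lambda(f)=O(s+u)$ and $\Lt(f)=\Omega(u|Z|/n)$.
\end{lemma}
\begin{proof}
For a map $a\colon Z\to W$, define
\[
 f_a(z,x):=[x\notin W]\vee[z\in Y]\vee[z\in Z\text{ and }x\ne a(z)].
\]
For $i\le u$ and $b\in\bin$, let $A_{i,b}:=\{z\in Z:a(z)_i\ne b\}$. The function $[x_i=b]\wedge[z\in A_{i,b}\cup Y]$ implies $f_a$. It has a formula of size at most $2s$, obtained by adding a unit clause to each CNF. Every 1-input of $f_a$ with $x\in W$ satisfies at least $\delta u$ of these $2u$ formulas. Give each of them weight $1/(\delta u)$, and give weight 1 to the formula for $[x\notin W]$. Fact~\ref{fact:weak} yields $\Lambda(f_a)\le4s/\delta+O(u)$.

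The functions $f_a$ are distinct, and there are at least $2^{\delta u|Z|}$ of them. Formulas of size at most $t$ compute at most $(2(3^n+1))^t\le2^{3nt}$ nonconstant functions, since we may repeat a clause to reach size exactly $t$. So $\Lt(f_a)\ge\delta u|Z|/(3n)$ for some $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, first item]
Suppose first that $\lambda\ge2^{n/3}$. Let
\[
 u:=\max\{u_0,\ceil{\log(2^n/(n\lambda))}\}\le2n/3,
\]
and take $Z:=\bin^{n-u}$ and $Y:=\emptyset$. Then $|Z|=\Theta(n\lambda)$, and the universal bound gives $s=O(\lambda)$. Since $u=\Omega(\ln(3+2^n/(n\lambda)))$, Lemma~\ref{lem:neq} applies as required.

Now suppose that $n\le\lambda<2^{n/3}$. Let $B:=\floor{n/3}$, $r:=\floor{\log\lambda}$ and $u:=n-B-r\ge n/3$. Write $z=(y,w)\in\bin^B\times\bin^r$, and take $Z:=\{|y|=1\}$ and $Y:=\{|y|\ge2\}$. The formula $\bigvee_i(y_i\wedge\bigvee_{j\ne i}y_j)$ for $Y$ has size $2B$. For $A\subseteq Z$, the CNF
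\[
 \bigwedge_{w_0\in\bin^r}\Bigl([w\ne w_0]\vee\bigvee_{i:\,(e_i,w_0)\in A}y_i\Bigr)
\]
accepts $A$ and nothing outside $A\cup Y$. So we can take $s=2B+2^r=O(\lambda)$, while $|Z|=B2^r=\Omega(n\lambda)$. Lemma~\ref{lem:neq} gives $\Lambda(f)=O(\lambda)$ and $\Lt(f)=\Omega(n\lambda)$.
\end{proof}

\section{The Optimal Constant}\label{sec:constant}

The upper bound in the second item of Theorem~\ref{thm:lower} is Hirahara's theorem. For the lower bound, the previous construction must be made efficient in two ways. The fractional cover has to store almost the minimum possible amount of information about the table. Also, no clause of an exact formula should carry more useful information than a clause of the fractional cover.

\smallheadline{The functions}
Let $k$ be a large integer. All $o(1)$ terms refer to $k\to\infty$. There are three kinds of variables.
\begin{itemize}
\item The string $x$ has $N:=k^7$ bits. It is divided into $h:=k^3$ \emph{blocks} of $k^4$ bits, and each block into \emph{groups} of $k$ bits. Two strings are \emph{equivalent} if one arises from the other by complementing some groups. The equivalence classes of one block form an alphabet $\Sigma$ of size $Q:=2^{k^4-k^3}$. We write $\bar x\in\Sigma^h$ for the class of $x$.
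\item The string $v$ has $2k$ bits. Let $V:=\{v:|v|=k\}$ and $q:=|V|=\binom{2k}k$.
\item The string $y$ has $B:=k^6$ bits, and $w$ has $2k^4$ bits. Let $K:=2^{2k^4}$. A pair $\alpha=(y,w)$ with $|y|=1$ is an \emph{address}. There are $BK$ addresses.
\end{itemize}
Put $\beta:=k^{-4}$, $\rho:=\beta^h$, $t:=\floor{(1-\rho)\ln(q/k)/\rho}$ and $\kappa:=(1-\rho)^t$. Using $\ln(1-\rho)\ge-\rho/(1-\rho)$, we get
\begin{equation}\label{eq:param}
 \kappa\ge k/q,\qquad t\rho=(1-o(1))\,2k\ln2,\qquad\log(qt)=O(k^3\log k).
\end{equation}
In particular $qt\le Q/2$.

A \emph{table} is a family $(Z_v)_{v\in V}$ of disjoint $t$-element subsets of $\Sigma^h$ such that no two of the $qt$ words agree in any position. Given a table $(Z^\alpha_v)_{v\in V}$ for each address $\alpha$, define
\[
 f(\alpha,v,x)=1\iff\alpha\text{ is an address, }v\in V,\text{ and }\bar x\notin Z_v^\alpha.
\]
Let $\mathcal F$ be the family of all these functions.

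\begin{claim}\label{claim:frac}
Every $f\in\mathcal F$ has $\Lambda(f)\le(1+o(1))\,2kKq/\rho$.
\end{claim}
\begin{proof}
We construct a random CNF $\phi\le f$. Choose $A_1,\dots,A_h\subseteq\Sigma$ by putting each symbol into each set independently with probability $\beta$. Let $A:=A_1\times\dots\times A_h$. Call $v\in V$ \emph{clear} at $\alpha$ if $Z_v^\alpha\cap A=\emptyset$. For every address $\alpha$, let $v^\alpha$ be a uniformly random clear string, or the all-zero string if none is clear.

The conditions $\bar x\in A$, $|y|=1$ and $v\in V$ take at most $h2^{k^4}+B^2+4^k=o(K)$ clauses. To these we add, for every value $w_0$ of $w$ and every $j\le2k$, the clause
\[
 [w\ne w_0]\vee\neg v_j\vee\bigvee_{i:\ v_j^{(e_i,w_0)}=1}y_i.
\]
At an address $\alpha$ these clauses say that $v\le v^\alpha$ coordinatewise. For $v\in V$ this means $v=v^\alpha$. So $\phi$ accepts exactly when $\alpha$ is an address, $\bar x\in A$, and $v=v^\alpha\in V$. In that case $v$ is clear, so $\bar x\notin Z_v^\alpha$. Thus $\phi\le f$, and $|\phi|\le(1+o(1))2kK$.

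Fix a 1-input $(\alpha,v,x)$ and condition on the event $\bar x\in A$, which has probability $\rho$. The events $\omega\in A$, for the words $\omega$ in the table at $\alpha$, are independent, because no two words share a symbol in the same position. A word that differs from $\bar x$ in $j$ positions lies in $A$ with probability $\beta^j$. This probability is always at least $\rho$. It equals $\rho$ for all but at most $h$ words of the table, and it is at most $\beta$ unless $\omega=\bar x$.

Hence the strings in $V$ are clear independently, each with probability at most $\kappa$. Since $\bar x\notin Z_v^\alpha$, our $v$ is clear with probability at least $(1-\beta)^h\kappa\ge(1-1/k)\kappa$. Let $X$ be the number of other clear strings. By Jensen's inequality and \eqref{eq:param}, the conditional probability that $v^\alpha=v$ is at least
\[
 (1-1/k)\,\kappa\,\E\frac1{1+X}\ge\frac{(1-1/k)\,\kappa}{1+q\kappa}\ge\frac{1-1/k}{(1+1/k)\,q}.
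\]
So $\phi$ accepts each 1-input with probability at least $(1-o(1))\rho/q$. Now apply Fact~\ref{fact:weak}, with weights proportional to the distribution of $\phi$.
\end{proof}

\begin{claim}\label{claim:int}
Some $f\in\mathcal F$ has $\Lt(f)\ge(1-o(1))\,KqtN$.
\end{claim}
\begin{proof}
There are at least $(Q/2)^{hqt}$ ordered lists of $qt$ words of which no two agree in any position. Each table arises from $(t!)^q\le t^{qt}$ such lists. Different choices of tables give different functions. Therefore
\begin{equation}\label{eq:count}
 \log|\mathcal F|\ge BKqt\,\bigl(h\log(Q/2)-\log t\bigr)=(1-o(1))\,BKqtN.
\end{equation}

Let $s:=\max_{f\in\mathcal F}\Lt(f)$. We may assume that $s\le KqtN$, and then $s<2^\ell$ for $\ell:=3k^4$. Take a formula $\Phi$ of size $s$ for some $f\in\mathcal F$. Obtain $\Phi'\ge\Phi$ by replacing with the constant 1 every clause that contains variables from at least $\ell$ groups of $x$. We claim that
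\[
 f(\alpha,v,x)=1\iff\Phi'(\alpha,v,x')=1\text{ for all }x'\text{ equivalent to }x.
\]
The forward direction holds because $f$ depends on $x$ only through $\bar x$. For the converse, complement each group of $x$ independently with probability $1/2$. Each replaced clause is then false with probability at most $2^{-\ell}$. So some equivalent $x'$ satisfies all the replaced clauses, and for this $x'$ we have $f(\alpha,v,x)=\Phi(\alpha,v,x')=\Phi'(\alpha,v,x')=1$.

Thus $f$ is determined by the values of $\Phi'$ on inputs with $|y|=1$. On such inputs a clause of $\Phi'$ has a short description:
\begin{itemize}
\item its literals in $y$ matter only through the set of $i$ for which $y=e_i$ satisfies one of them, which takes $B$ bits;
\item its literals in $v$ and $w$ take $O(k^4)$ bits;
\item its literals in $x$ lie in fewer than $\ell$ groups, and take $O(\ell k)=O(k^5)$ bits.
\end{itemize}
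Two more bits say whether the clause is the constant 1 and whether it starts a new CNF. Since $B=k^6$, we get $\log|\mathcal F|\le(1+o(1))Bs$. Comparing with \eqref{eq:count} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, second item]
By the two claims and \eqref{eq:param}, some $f\in\mathcal F$ satisfies
\[
 \frac{\Lt(f)}{\Lambda(f)}\ge(1-o(1))\,\frac{t\rho}{2k}\,N=(1-o(1))\,N\ln2.
\]
It has $n_k:=k^7+k^6+2k^4+2k$ variables. Given $n$, take the largest $k$ with $n_k\le n$, so that $N=(1-o(1))n$, and add dummy variables. This does not increase $\Lambda$. It does not decrease $\Lt$, since the dummy variables can be fixed to constants.
\end{proof}

\section{Satisfiability Coding Lemma With Unit Propagation}\label{sec:parity}

A variable $i$ is \emph{sensitive} for a function $f$ at $x$ if flipping $x_i$ changes the value of $f$. Let $s(f,x)$ be the number of sensitive variables. For an integer $s\ge0$, define
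\[
 \Gamma(s):=\max_{r\in\{0,1,2,\dots\}}\ 2^{r-1}\bigl(s-\floor{r^2/4}\bigr).
\]

\begin{theorem}\label{thm:sens}
Every CNF formula $\phi$ on $n$ variables satisfies
\[
 |\phi|\ge2^{1-n}\sum_{x\in\phi^{-1}(1)}\Gamma(s(\phi,x)).
\]
\end{theorem}

Let $x$ satisfy $\phi$. As in \cite{PPZ99}, for each sensitive variable $i$ we fix a \emph{critical clause} $C_i(x)$, that is, a clause whose only true literal under $x$ is on the variable $i$. Different variables have different critical clauses. When we intersect a clause with a set of variables, we regard it as its set of variables.

Given an order $\pi$ of the variables, we build a decision tree by repeating the following step until all variables are assigned.
\begin{itemize}
\item If some clause has exactly one unassigned literal and all its other literals are false, take the first such clause and make that literal true. Its variable is \emph{forced}.
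\item Otherwise, branch on both values of the first unassigned variable in $\pi$. This variable is \emph{guessed}.
\end{itemize}
This is the procedure of \cite{PPZ99}, except that unit clauses are used as soon as they appear, as in standard satisfiability algorithms (see e.g.\ \cite{HK05}). Every satisfying assignment $x$ is the assignment at exactly one leaf. For the path to this leaf, let $G$ be the set of guessed variables and $J$ the set of forced sensitive variables. Put
\[
 b:=|J|\le n-|G|\qquad\text{and}\qquad g_i:=|C_i(x)\cap G|\quad(i\in J).
\]
All of these depend on $x$ and $\pi$.

The first lemma is a Kraft inequality for each clause. It refines the count of pairs of a solution and a critical clause used by Emdin, Kulikov, Mihajlin and Slezkin \cite{EKMS22}.

\begin{lemma}\label{lem:kraft}
For every order $\pi$ and every clause $C$,
\[
 \sum_{x\in\phi^{-1}(1)}\ \sum_{i\in J:\ C_i(x)=C}2^{b+g_i-n}\le1.
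\]
\end{lemma}
\begin{proof}
Walk down the tree at random. At a guessed variable that occurs in $C$, take the branch that falsifies its literal. At any other guessed variable, toss a fair coin. Suppose that $C=C_i(x)$ with $i\in J$. Since $i$ is not guessed, $x$ falsifies the literals of all guessed variables of $C$. So the walk ends at the leaf of $x$ with probability $2^{-(|G|-g_i)}\ge2^{b+g_i-n}$. Each $x$ contributes at most one term, and the probabilities of distinct leaves add up to at most 1.
\end{proof}

The second lemma is where immediate propagation matters. It says that the critical clauses of the forced variables contain enough \emph{guessed} variables, on average.

\begin{lemma}\label{lem:guess}
For every satisfying assignment $x$ and uniformly random $\pi$,
\[
 \E_\pi\sum_{i\in J}(1+g_i)\ge s(\phi,x).
\]
\end{lemma}
\begin{proof}
Fix a sensitive variable $i$ and let $C:=C_i(x)$. We show that for every $j\ge1$,
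\begin{equation}\label{eq:swap}
 \Pr[\text{$i\in J$ and the $j$th guessed variable lies in $C$}]\ge\Pr[\text{the $j$th guessed variable is $i$}].
\end{equation}

Condition on the sequence of the first $j-1$ guessed variables. (If there are fewer guesses, neither event occurs.) This sequence determines the set $U$ of variables that remain unassigned after the ensuing propagation. If $i\notin U$, the right side of \eqref{eq:swap} is zero, so assume that $i\in U$. All assigned literals of $C$ are false and no clause forces a variable. Hence $m:=|C\cap U|\ge2$.

The conditioning says only that each earlier guess came first among the variables unassigned at its time. This event is invariant under permuting $U$, so the order that $\pi$ induces on $U$ is uniform. The $j$th guess is the first element of $U$, and it is $i$ with probability $1/|U|$.

Now consider the event that the first element of $U$ lies in $C\setminus\{i\}$ and that $i$ is the last element of $C\cap U$. Its probability is
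\[
 \frac{m-1}{|U|}\cdot\frac1{m-1}=\frac1{|U|}.
\]
On this event $i$ is never guessed. Indeed, if $i$ is the first unassigned variable, then all other literals of $C$ are assigned and false, so the procedure forces instead of guessing. This proves \eqref{eq:swap}.

Summing \eqref{eq:swap} over $j$ gives $\E[\mathbf 1_{i\in J}\cdot|C\cap G|]\ge\Pr[i\in G]=1-\Pr[i\in J]$. Rearrange, and sum over the sensitive variables $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sens}]
Summing Lemma~\ref{lem:kraft} over the clauses gives, for every $\pi$,
\begin{equation}\label{eq:main}
 |\phi|\ge2^{-n}\sum_{x\in\phi^{-1}(1)}\ \sum_{i\in J}2^{b+g_i}.
\end{equation}
Fix $x$, and let $r$ attain the maximum in $\Gamma(s(\phi,x))$. We have $2^z\ge1+z$ for every \emph{integer} $z$, and $b(r-b)\le\floor{r^2/4}$. Hence
\[
 \sum_{i\in J}2^{b+g_i}\ge2^r\sum_{i\in J}(1+g_i+b-r)\ge2^r\Bigl(\sum_{i\in J}(1+g_i)-\floor{r^2/4}\Bigr).
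\]
By Lemma~\ref{lem:guess}, the expectation of the right side is at least $2\Gamma(s(\phi,x))$. Averaging \eqref{eq:main} over $\pi$ completes the proof.
\end{proof}

We can now match the upper bound for parity clause for clause.

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
If $\phi\le\PAR_n$, then $s(\phi,x)=n$ at every satisfying assignment. Let $\mu$ be uniform on the $2^{n-1}$ odd inputs. Theorem~\ref{thm:sens} gives $|\phi|\ge\Gamma(n)\Pr_{x\sim\mu}[\phi(x)=1]$. Therefore
\[
 \Gamma(n)\le\Lambda(\PAR_n)\le\Lt(\PAR_n).
\]

For the upper bound, let $j:=k-1$ if $e\le k$, and $j:=k$ otherwise. Then $k(j+1)\le n\le k(j+2)$, so we can split the variables into $k$ blocks of sizes $n_1,\dots,n_k\in\{j+1,j+2\}$. Prescribing the parity of block $l$ takes $2^{n_l-1}=2^j(n_l-j)$ clauses. Take the OR over the $2^{k-1}$ prescriptions whose sum is odd. This formula computes $\PAR_n$, and its size is
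\[
 2^{k+j-1}(n-kj)=4^{k-1}\bigl(e+\max\{k,e\}\bigr).
\]
For $r:=k+j$ we have $kj=\floor{r^2/4}$. So this size is one of the terms in the maximum that defines $\Gamma(n)$, and all the inequalities above are equalities.
\end{proof}

In the two corollaries below we have $\phi\le\PAR_n$, so every variable is sensitive at every solution. Then $b=n-|G|$, and $b\ge1$ because the last variable to be assigned is forced. Write $M:=\sum_{i\in J}(1+g_i)$. Lemma~\ref{lem:guess} says that $\E_\pi M\ge n$.

\begin{corollary}\label{cor:leaves}
Every depth-3 formula for $\PAR_n$ contains at least $n4^{\sqrt n-1}$ literals. This is attained when $n$ is a square.
\end{corollary}
\begin{proof}
Let $\phi$ be one of its CNFs. Multiply Lemma~\ref{lem:kraft} by the width of $C$, sum over $C$, and use $|C_i(x)|\ge1+g_i$. It follows that $\phi$ contains at least $2^{-n}\sum_x\sum_{i\in J}(1+g_i)2^{b+g_i}$ literals. By the convexity of $z2^z$ for $z\ge0$ and the inequality of arithmetic and geometric means, the inner sum is at least
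\[
 M2^{b+M/b-1}\ge M4^{\sqrt M}/2.
\]
The function $M4^{\sqrt M}$ is increasing and convex, so the expectation of this bound is at least $n4^{\sqrt n}/2$. The CNFs together have at least $2^{n-1}$ solutions, which gives the lower bound. For $n=k^2$, the formula with $k$ equal blocks has $k4^{k-1}$ clauses of width $k$.
\end{proof}

\begin{corollary}\label{cor:approx}
Let $a$ be an integer with $1\le a\le\sqrt n$, and let $j:=\floor{n/a}-1$. The least size of a CNF $\phi\le\PAR_n$ with at least $2^{n-a}$ satisfying assignments is exactly $2^j(n-aj)$.
\end{corollary}
\begin{proof}
For the upper bound, prescribe the parities of $a$ blocks of sizes $j+1$ and $j+2$.

For the lower bound, note that $j\ge a-1$, and put $\theta:=\max\{0,j-a\}$. Kraft's inequality for the tree gives $\sum_x2^{b-n}\le1$. Combine it with \eqref{eq:main} and write $\tau:=b-a$. Using $2^z\ge1+z$ again,
\begin{align*}
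 2^{-j}|\phi|+\theta
 &\ge2^{a-n}\sum_x\Bigl(\theta2^{\tau}+\sum_{i\in J}2^{g_i+\tau-j}\Bigr)\\
 &\ge2^{a-n}\sum_x\bigl(\theta(1+\tau)+M+(a+\tau)(\tau-j)\bigr)\\
 &=2^{a-n}\sum_x\bigl(\theta+M-aj+\tau(\tau+a-j+\theta)\bigr).
\end{align*}
The last product is $\tau^2$ or $\tau(\tau+1)$, so it is nonnegative. Averaging over $\pi$ gives $2^{-j}|\phi|+\theta\ge\theta+n-aj$.
\end{proof}

Corollary~\ref{cor:approx} also applies to CNF encodings of parity with $a-1$ existentially quantified auxiliary variables. Some setting of these variables leaves at least $2^{n-a}$ solutions. So for $a\le\sqrt n$, such an encoding has at least $2^j(n-aj)\ge a2^{n/a-1}$ clauses. In this range, this closes the factor $n$ gap between the bounds $\Omega(a2^{n/a}/n)$ and $O(a2^{n/a})$ of \cite{EKMS22}.

\section{Concluding Remarks}\label{sec:conclusions}

The loss in the duality between depth-3 formulas and one-sided approximation by CNFs is now known asymptotically in the worst case, up to a constant factor at every scale $\Lambda\ge n$, and exactly for parity.

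Some cases are not settled here. We do not know the largest possible gap when $\Lambda(f)$ is much smaller than $n$. The functions of Section~\ref{sec:constant} have $\Lambda(f)=2^{o(n)}$. Is the leading constant of Theorem~\ref{thm:upper} also attained when $\Lambda(f)=2^{\gamma n}$ for a constant $0<\gamma<1$? Our examples come from counting, and it would be interesting to find an explicit function with a gap of order $n$.

For parity, does Corollary~\ref{cor:approx} remain true for $a>\sqrt n$? Can the argument of Section~\ref{sec:parity} give exact formula sizes at depth 4?

\begin{thebibliography}{WRMMW14}

\bibitem[BT15]{BT15}
E.~Blais and L.-Y. Tan.
Approximating Boolean functions with depth-2 circuits.
\emph{SIAM J. Comput.}, 44(6), 2015.

\bibitem[Chv79]{Chv79}
V.~Chv\'atal.
A greedy heuristic for the set-covering problem.
\emph{Math. Oper. Res.}, 4(3):233--235, 1979.

\bibitem[EKMS22]{EKMS22}
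G.~Emdin, A.~S. Kulikov, I.~Mihajlin, and N.~Slezkin.
CNF encodings of parity.
arXiv:2203.01082, 2022.

\bibitem[Gal63]{Gal63}
R.~G. Gallager.
\emph{Low-Density Parity-Check Codes}.
MIT Press, 1963.

\bibitem[Hir17]{Hir17}
S.~Hirahara.
A duality between depth-three formulas and approximation by depth-two.
arXiv:1705.03588, 2017.

\bibitem[HK05]{HK05}
E.~A. Hirsch and A.~Kojevnikov.
UnitWalk: A new SAT solver that uses local search guided by unit clause elimination.
\emph{Ann. Math. Artif. Intell.}, 43:91--111, 2005.

\bibitem[KKN95]{KKN95}
M.~Karchmer, E.~Kushilevitz, and N.~Nisan.
Fractional covers and communication complexity.
\emph{SIAM J. Discrete Math.}, 8(1):76--92, 1995.

\bibitem[Lov75]{Lov75}
L.~Lov\'asz.
On the ratio of optimal integral and fractional covers.
\emph{Discrete Math.}, 13(4):383--390, 1975.

\bibitem[Lup65]{Lup65}
O.~B. Lupanov.
On the realization of functions of logical algebra by formulae of finite classes (formulae of limited depth) in the basis $\&,\vee,\neg$.
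\emph{Problems of Cybernetics}, 6, 1965.

\bibitem[OAI26]{OAI26}
OpenAI.
Beyond the square-root exponent for depth-three Boolean circuits.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[PPZ99]{PPZ99}
R.~Paturi, P.~Pudl\'ak, and F.~Zane.
Satisfiability coding lemma.
\emph{Chicago J. Theoret. Comput. Sci.}, 1999.

\bibitem[Ros19]{Ros19}
B.~Rossman.
Subspace-invariant $\mathrm{AC}^0$ formulas.
\emph{Log. Methods Comput. Sci.}, 15(3), 2019. arXiv:1806.04831.

\bibitem[Sch05]{Sch05}
R.~Schuler.
An algorithm for the satisfiability problem of formulas in conjunctive normal form.
\emph{J. Algorithms}, 54(1):40--44, 2005.

\bibitem[WRMMW14]{WRMMW14}
S.~A. Weaver, K.~J. Ray, V.~W. Marek, A.~J. Mayer, and A.~K. Walker.
Satisfiability-based set membership filters.
\emph{J. Satisf. Boolean Model. Comput.}, 8:129--148, 2014.

\end{thebibliography}

\end{document}
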